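\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DCP}{\mathcal{DCP}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title[Continua with the double commutant property]{A topological characterization of the continua with the double commutant property}
\author{Claude}
\date{Autonomous unpublished manuscript}

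\begin{abstract}
A continuum $K$ has the double commutant property if each multiplication operator on $C(K)$, together with the identity, generates its own double commutant. We characterize this property for all metrizable continua in terms of closed sets separating $K$, which solves a problem of Kitover. There are three obstructions, and they are independent. For smooth fans the characterization reduces to an explicit condition on end points and free arcs. The Lelek fan violates it; indeed, for a dense set of functions on this fan the commutant contains only multiplications. We also prove that the continua with the property form a set that is neither analytic nor coanalytic.
\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's theorem identifies the double commutant of a self-adjoint multiplication operator on $L^2[0,1]$ with the strongly closed unital algebra that it generates. De Pagter and Ricker~\cite{PaR} showed that this persists on $L^p[0,1]$ for $p<\infty$ and fails for $p=\infty$. On the space $C(K)$ of real continuous functions the answer depends on the topology of $K$. Let $M_f$ be multiplication by $f\in C(K)$, and let $\mathcal A_f$ be the closed unital algebra generated by $M_f$. Following Kitover, we write $K\in\DCP$ if $\{M_f\}''=\mathcal A_f$ for all $f$. For metrizable continua the following is known.
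\begin{itemize}
\item Locally connected continua are in $\DCP$, and the $\sin(1/x)$ continuum is not~\cite{Ki10}.
\item Neither local connectedness nor arc connectedness is necessary~\cite{Ki13}.
\item The class contains all cones, the Cantor comb and the Cantor grid. It also contains each arc connected $K$ in which the union $L(K)$ of the locally connected open sets is dense~\cite{Ki26}.
\end{itemize}
Kitover asked in~\cite{Ki13}, and again in~\cite[Problem~6.5]{Ki26}, for a description of $\DCP$ by the topology of $K$ alone. We give one, with no additional hypothesis on the continuum.

\subsection*{Oscillating sets, barriers and slack sets}
The first obstruction generalizes the $\sin(1/x)$ curve.

\begin{definition}\label{d:osc}
A nonempty open set $\Omega\ne K$ is \emph{oscillating} if there are disjoint closed sets $E_0,E_1$ and open sets $G_n$, $n\ge1$, such that
\[
\cl G_n\subseteq G_{n+1},\qquad \textstyle\bigcup_nG_n=\Omega,\qquad \partial G_n\subseteq E_{n\bmod2},\qquad K\setminus\cl\Omega\subseteq E_0 .
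\]
\end{definition}

The other two concern separators that accumulate on one another.

\begin{definition}
A \emph{strip} is a pair $S=(A,B)$ of disjoint closed, possibly empty, subsets of $K$. Its \emph{body} is $|S|=K\setminus(A\cup B)$. It \emph{separates} two points if one lies in $A$ and the other in $B$.

Order the nonzero integers by $1\prec2\prec\dots\prec-2\prec-1$. A \emph{subdivision} of $S$ is a family of strips $S_j=(A_j,B_j)$, $j\ne0$, called \emph{pieces}, such that $A\subseteq A_j$, $B\subseteq B_j$, $B_i\cup A_j=K$ for $i\prec j$, and the \emph{wall} $Z=\bigcap_{j>0}B_j\cap\bigcap_{j<0}A_j$ is nowhere dense.
\end{definition}

The wall and the bodies of the pieces are pairwise disjoint subsets of $|S|$.

\begin{definition}\label{d:barrier}
Given a family $\X$ of strips, let \emph{blocking} be the smallest relation between strips and closed sets that obeys the following rule.
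\begin{quote}
$S$ blocks $E$ if $S$ has a subdivision into pieces from $\X$ such that each point of $E$ in the wall has a closed neighbourhood blocked by infinitely many pieces.
\end{quote}
If all members of $\X$ block $K$, they are called \emph{barriers}. Write $k\sim s$ if no barrier separates $k$ and $s$. This is a closed equivalence relation (Corollary~\ref{c:quot}), and we denote the quotient map by $\pi:K\to N$. A point $y\in N$ is \emph{thick} if $\Int\pi^{-1}(y)\ne\emptyset$.
\end{definition}

Blocking is built up in transfinitely many stages, starting with the sets $E$ that miss a wall. The rule is monotone in $\X$, so the barriers form the largest family all of whose members block $K$. For a picture, think of a horizontal segment in the graph of the Cantor function. Lower levels approach it only at one end, and higher levels only at the other. A wall, unlike this segment, must also be nowhere dense.

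\begin{definition}\label{d:slack}
Let $W\ne K$ be open. Call a strip \emph{active} if its body meets $W$. A subdivision of $S$ is \emph{adapted} to $W$ and to a nonempty open $U\subseteq|S|$ if:
\begin{enumerate}[(a)]
\item infinitely many pieces are active, but $S_1$ and $S_{-1}$ are not;
\item the union $H$ of the wall and the bodies of the active pieces contains $W\cap|S|$;
\item $U$ is not contained in the body of an active piece, and $U\not\subseteq H$ if $U\cap W=\emptyset$.
\end{enumerate}
Define \emph{$W$-barriers} as in Definition~\ref{d:barrier}, using only active strips and the following rule.
\begin{quote}
$S$ blocks $E$ if, for every nonempty open $U\subseteq|S|$, it has an adapted subdivision with active pieces in $\X$ such that each point of $E$ in the wall has a closed neighbourhood blocked by infinitely many active pieces.
\end{quote}
Let $M^W$ be the largest lower semicontinuous relation consisting of pairs $(k,s)\in W\times K$ that no $W$-barrier separates. The set $W$ is \emph{slack} if it lies in the body of a $W$-barrier and the smallest closed equivalence relation containing $M^W$ and $(K\setminus W)^2$ is not $K^2$.
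\end{definition}

\subsection*{Main results}

\begin{introthm}\label{t:main}
A metrizable continuum $K$ is in $\DCP$ if and only if
\begin{enumerate}[(I)]
\item $K$ has no oscillating set;
\item the thick points are dense in $N$;
\item $K$ has no slack set.
\end{enumerate}
None of these conditions follows from the other two.
\end{introthm}

Condition (I) holds in every arc connected continuum. Condition (III) holds in smooth dendroids, in continua with the property of Kelley, and whenever $L(K)$ is dense (Proposition~\ref{p:auto}). Thus a smooth dendroid is in $\DCP$ exactly when it satisfies (II). For smooth fans we compute $N$ and obtain the following. Here $\End(X)$ is the set of end points, and a \emph{free arc} is an open subset homeomorphic to $(0,1)$.

\begin{introthm}\label{t:fans}
A smooth fan $X$ fails to be in $\DCP$ if and only if some nonzero $\varphi\in C(X)$ vanishes at the vertex and on all free arcs, and is constant on every arc disjoint from $\cl\End(X)$.

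In particular the Lelek fan is not in $\DCP$. On this fan the functions $f$ with $\{M_f\}'=\{M_f\}''=\{M_g:g\in C(X)\}$ are dense in $C(X)$.
\end{introthm}

The Lelek fan is the test case proposed in~\cite[Problem~6.2]{Ki26}. Theorem~\ref{t:fans} also gives negative answers to Problems~6.1--6.3 of that paper (see the end of Section~\ref{s:fans}).

One might hope for a general criterion as simple as the one for fans. The last theorem rules out every criterion that asserts the existence, or the nonexistence, of a sequence of closed sets or continuous functions with a Borel property.

\begin{introthm}\label{t:complex}
In the hyperspace of subcontinua of the Hilbert cube, the set $\DCP$ is neither analytic nor coanalytic.
\end{introthm}

\subsection*{Earlier ideas and organization}
We rely on Kitover's description of $\{M_f\}''$ (Theorem~\ref{t:kit}). Lower semicontinuous sections come from Ditor's work on averaging operators~\cite{Di73}, a subject in which the Cantor map is a classical counterexample. Lemma~\ref{l:box} is the crossing point argument of~\cite[Section~3]{Ki26}. Canonical quotients defined by separation properties are a familiar tool; compare~\cite{BCO}.

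Sections~\ref{s:sections} and~\ref{s:barriers} relate barriers to functions without sections. Section~\ref{s:small} uses them to construct functions with small commutants. Theorems~\ref{t:main}, \ref{t:fans} and~\ref{t:complex} are proved in Sections~\ref{s:main}, \ref{s:fans} and~\ref{s:complex}.

\subsection*{Notation and terminology}
$K$ is a metrizable continuum with a fixed countable base of nonempty open sets, called \emph{basic}. All functions are continuous, and $C$ is the ternary Cantor set. For $f\in C(K)$ we put $Z_t=f^{-1}(t)$ and $S_f(a,b)=(\{f\le a\},\{f\ge b\})$, where $a<b$. A level $t$ is \emph{thin} if $Z_t$ is nowhere dense; all but countably many levels are thin. A \emph{Urysohn function} of a strip $(A,B)$ is a function $K\to[0,1]$ equal to $0$ on $A$ and to $1$ on $B$.

A relation $R\subseteq K^2$ is \emph{lower semicontinuous} (lsc) if $\{k:R(k)\cap V\ne\emptyset\}$ is open for all open $V$. Empty values are allowed. Unions of lsc relations are lsc, and so are their intersections with open subsets of $K^2$. As in~\cite{Ki26}, $M_f$ also denotes the largest lsc relation contained in $\{(k,s):f(k)=f(s)\}$. It contains the diagonal. A function is \emph{$f$-admissible} if it is constant on each $M_f(k)$.

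We use two standard facts. Each component of a proper closed subset of $K$ meets the boundary of that subset (boundary bumping~\cite[Chapter~V]{Na92}). A map into a metric space that is constant on no nonempty open subset of an open set $U\ne\emptyset$ is injective on some Cantor set in $U$.

\section{Sections and thin levels}\label{s:sections}

\begin{theorem}[{\cite[Theorem~2.6]{Ki26}}]\label{t:kit}
The operator $M_g$ lies in $\{M_f\}''$ exactly when $g$ is $f$-admissible. Hence $K\notin\DCP$ exactly when, for some $f$, an $f$-admissible function is nonconstant on a fibre of $f$.
\end{theorem}

\begin{lemma}\label{l:adm}
\begin{enumerate}[(i)]
\item If $g$ is constant on $M_f(k)$ for a dense set of points $k$, then $g$ is $f$-admissible.
\item If $g$ is $f$-admissible and nonconstant on $Z_t$, then $t$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The lsc relation $\{(k,s)\in M_f:g(k)\ne g(s)\}$ has open domain. (ii) The relation $\Int Z_t\times Z_t$ is lsc.
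\end{proof}

A \emph{section of $f$ over} $\Lambda\subseteq\R$ is a nonempty set $R\subseteq f^{-1}(\Lambda)$ such that $f|_R:R\to\Lambda$ is an open map. It is \emph{full} if $f(R)=\Lambda$. A nonempty relatively open subset of a section is a section. A section over $\Lambda$ restricts to a section over any subset of $\Lambda$ that meets $f(R)$. We call $f:K\to[0,1]$ \emph{rough} if it has no section over the set of its thin levels in $(0,1)$.

\begin{lemma}\label{l:finite}
Suppose that $f$ agrees at each point with one of $f_1,\dots,f_m$. A level that is thin for all $f_i$ is thin for $f$. If no $f_i$ has a section over $\Lambda$, then $f$ has none.
\end{lemma}

\begin{proof}
The first claim is clear. A section $R$ of $f$ is covered by the relatively closed sets $R\cap\{f=f_i\}$. One of them has nonempty interior in $R$, and this interior is a section of $f_i$.
\end{proof}

The absence of sections gives a principle of induction.

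\begin{lemma}\label{l:ind}
Let $f$ have no section over $\Lambda$. Let $\mathcal P$ be a set of pairs $(t,E)$, with $t\in\Lambda$ and $E\subseteq K$ closed. Assume that $(t,E)\in\mathcal P$ whenever $E\cap Z_t$ is covered by the interiors of closed sets $V_1,\dots,V_m$, $m\ge0$, for which there are levels $t_{i,n}\ne t$ with $\lim_nt_{i,n}=t$ and $(t_{i,n},V_i)\in\mathcal P$. Then $(t,K)\in\mathcal P$ for all $t\in\Lambda$.
\end{lemma}

\begin{proof}
Let $R$ consist of the points $s\in f^{-1}(\Lambda)$ that have no closed neighbourhood $V$ for which $\{t:(t,V)\in\mathcal P\}$ accumulates at $f(s)$. By compactness, $R\cap E\cap Z_t=\emptyset$ implies $(t,E)\in\mathcal P$. Let $V$ be a closed neighbourhood of $s\in R$. All $t\in\Lambda\setminus\{f(s)\}$ near $f(s)$ satisfy $(t,V)\notin\mathcal P$, and so lie in $f(R\cap V)$. Thus $f|_R:R\to\Lambda$ is open, and therefore $R=\emptyset$.
\end{proof}

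\begin{corollary}\label{c:count}
If $f$ has no section over $\Lambda$, then each open interval meeting $\Lambda$ contains a nonempty countable compact set $T\subseteq\Lambda$ over which $f$ has no full section.
\end{corollary}

\begin{proof}
Put $(t,E)$ in $\mathcal P$ if there are countable compact sets $T$, $t\in T\subseteq\Lambda$, of arbitrarily small diameter, such that no section over $T$ meets $E\cap Z_t$. In the situation of Lemma~\ref{l:ind}, choose such sets $T_{i,n}$ for $(t_{i,n},V_i)$, of diameter less than $1/n$. Let $T=\{t\}\cup\bigcup_{i\le m,\,n\ge n_0}T_{i,n}$, with $n_0$ large. A section over $T$ that meets $\Int V_i\cap Z_t$ would meet $V_i\cap Z_{t_{i,n}}$ for large $n$, which is impossible. So $(t,E)\in\mathcal P$, and the lemma applies.
\end{proof}

\begin{lemma}\label{l:box}
Let $Y$ be compact metrizable, and let $Q$ be connected, locally connected, separable and metrizable.
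\begin{enumerate}[(i)]
\item Let $\Lambda$ be a set of thin levels of $\varphi\in C(Y\times Q)$. Let $\Lambda'$ consist of those $t\in\Lambda$ that lie strictly between two values of some $\varphi_y=\varphi(y,\cdot)$. If $\Lambda'\ne\emptyset$, then $\varphi$ has a section over $\Lambda$ with image $\Lambda'$.
\item Let $f$ be rough, and let $h:Y\times Q\to K$ be a map such that thin levels of $f$ are thin for $f\circ h$; for example, an open embedding. Then $f$ is constant on each $h(\{y\}\times Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $R$ be the set of $(y,q)$ such that $t=\varphi(y,q)\in\Lambda$ and $q\in\cl\{\varphi_y<t\}\cap\cl\{\varphi_y>t\}$. For open $Y'\subseteq Y$ and connected open $Q'\subseteq Q$ we claim that
\[
\varphi\bigl(R\cap(Y'\times Q')\bigr)=\{t\in\Lambda:\ \inf_{Q'}\varphi_y<t<\sup_{Q'}\varphi_y\text{ for some }y\in Y'\}.
\]
The right side is open in $\Lambda$, so this suffices. The inclusion $\subseteq$ is clear. If $t$ belongs to the right side, the points $y$ witnessing this form an open set. Since $t$ is thin, Baire's theorem gives one of them for which $\varphi_y^{-1}(t)$ has empty interior. Then $\cl\{\varphi_y<t\}$ and $\cl\{\varphi_y>t\}$ cover $Q'$, and so they meet in $Q'$.

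(ii) Otherwise (i) gives a section of $f\circ h$ over the thin levels of $f$ in $(0,1)$. Its image under $h$ is a section of $f$.
\end{proof}

\section{Barriers and rough functions}\label{s:barriers}

\begin{proposition}\label{p:tostrips}
\begin{enumerate}[(i)]
\item If $f$ is rough, then $S_f(a,b)$ is a barrier for $0\le a<b\le1$.
\item Let $P$ be a Cantor set of thin levels of $f$, over which $f$ has no section. Put $W=\Int f^{-1}(P)$, and assume that $f(W)$ is dense in $P$. Then $S_f(a,b)$ is a $W$-barrier whenever $a,b\notin P$ and $(a,b)\cap P\ne\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t\in(a,b)$ be thin. Division points $a=a_0<a_1<\cdots$ and $b=b_0>b_1>\cdots$ converging to $t$ define a subdivision of $S_f(a,b)$. Its pieces are $S_f(a_{j-1},a_j)$ and $S_f(b_j,b_{j-1})$, and its wall is $Z_t$.

Let $\X$ be the family of strips in the statement. Let $\Lambda$ be the set of thin levels in $(0,1)$ in case (i), and $\Lambda=P$ in case (ii). Put $(t,E)$ in $\mathcal P$ if $S_f(a,b)$ blocks $E$ for all permitted $a<t<b$. We check the hypothesis of Lemma~\ref{l:ind}.

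In case (i), choose division points different from all $t_{i,n}$. For each $i$, infinitely many of the resulting intervals contain some $t_{i,n}$, and the corresponding pieces block $V_i$.

In case (ii) the same holds if the division points are taken outside $P$. A piece is active exactly when its interval meets $P$. We take $a_1$ and $b_1$ so close to $a$ and $b$ that the outer intervals miss $P$. This gives (a) and (b) of Definition~\ref{d:slack}. To get (c), include among the division points a point of $f(U)\setminus P$, if there is one. If there is none, then $U\subseteq W$ and $f$ takes two values on $U$, and we include a division point between them.
\end{proof}

For the converse, fix a Cantor set $P\subseteq(0,1)$ symmetric about $1/2$. Given an open set $W$, let $\F_W$ consist of the functions $f:K\to[0,1]$ such that
\begin{enumerate}[(F1)]
\item all levels in $P$ are thin, and $f$ has no section over $P$;
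\item $f(W)\subseteq P\cup\{0,1\}$;
\item $f^{-1}(P)\setminus\cl W$ has empty interior.
\end{enumerate}
This class is closed under $f\mapsto1-f$ and, by Lemma~\ref{l:finite}, under $\max$ and $\min$.

\begin{proposition}\label{p:tofun}
\begin{enumerate}[(i)]
\item Every barrier $S$ has a rough Urysohn function.
\item Every $W$-barrier $S$ has a Urysohn function $f\in\F_W$ with $f(W\cap|S|)\subseteq P$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat both cases together. In case (i) all pieces count as active. Blocking refers to the family of all barriers, or of all $W$-barriers.

\emph{Step 1: a tree of strips.} We define strips $S_\nu$ indexed by finite sequences $\nu$ of nonzero integers, and for each active $S_\nu$ a closed set $E_\nu$ that it blocks. Start with $S_\emptyset=S$ and $E_\emptyset=K$.

Given an active $S_\nu$, consider the first stage at which it blocks $E_\nu$. We obtain a subdivision $(S_{\nu j})_j$ with wall $Z^\nu$, and closed sets $V_1,\dots,V_m$ whose interiors cover $E_\nu\cap Z^\nu$. Each $V_i$ is blocked at earlier stages by infinitely many active pieces. Choose disjoint infinite sets of such pieces, one for each $i$, leaving infinitely many active pieces unused. Put $E_{\nu j}=V_i$ on the $i$th set, and $E_{\nu j}=K$ for the unused active pieces.

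In case (ii), list the basic sets as $U_0,U_1,\dots$. If $\nu$ has length $n$, we take the subdivision adapted to $U_n\cap|S_\nu|$, or to $|S_\nu|$ if that set is empty.

\emph{Step 2: the function.} Fix Urysohn functions $u_\nu$ for the inactive strips. There are Urysohn functions $u_\nu$ for the active ones such that
\[
u_\nu=\sum_{j\ne0}2^{-|j|-1}u_{\nu j}.
\]
Indeed, the bodies of the pieces are disjoint. Hence the right side defines a contraction, with constant $1/4$, of the complete space of all families of Urysohn functions with the supremum metric. Put $f=u_\emptyset$.

Let $I_\emptyset=[0,1]$. For active $\nu$ let $t_\nu$ be the midpoint of $I_\nu$. Divide $I_\nu\setminus\{t_\nu\}$, in the order $\prec$, into closed intervals $I_{\nu j}$ of relative length $2^{-|j|-1}$. If $i\prec j$, then at each point $u_{\nu i}=1$ or $u_{\nu j}=0$. It follows by induction that $f\in\Int I_\nu$ exactly where $0<u_\nu<1$, and that there $f$ is $u_\nu$ rescaled to $I_\nu$. We also get
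\begin{equation}\label{e:tree}
f^{-1}(\Int I_\nu)\subseteq|S_\nu|\subseteq f^{-1}(I_\nu),\qquad f^{-1}(t_\nu)=Z^\nu .
\end{equation}
In particular $\Lambda=\{t_\nu:\nu\text{ active}\}$ consists of thin levels.

\emph{Step 3: there is no section over $\Lambda$.} Suppose that $R$ is one. We show that $R\cap E_\nu\cap Z^\nu=\emptyset$, by induction on the stage at which $S_\nu$ blocks $E_\nu$. A point of this set would lie in some $\Int V_i$. Since $t_{\nu j}\to t_\nu$ as $|j|\to\infty$, the set $R$ would then meet $V_i\cap Z^{\nu j}$ for all but finitely many active $\nu j$. This contradicts the inductive hypothesis. So the nonempty open subset $f(R)$ of $\Lambda$ misses all $t_\nu$ with $E_\nu=K$. But these are dense in $\Lambda$.

Consequently $f$ has no section over any set in which $\Lambda$ is dense. In case (i), $\Lambda$ is dense in $(0,1)$, so $f$ is rough.

\emph{Step 4: case (ii).} By Definition~\ref{d:slack}(a), $P_0=\cl\Lambda$ is a Cantor set in $(0,1)$. Each point of $P_0\setminus\Lambda$ lies in $\Int I_\nu$ for active $\nu$ of every length. By (b) and~\eqref{e:tree}, $f(W\cap|S|)\subseteq P_0$.

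If $f$ were constant on $U_n$ with value in $P_0\setminus\Lambda$, then $U_n\subseteq|S_{\nu j}|$ for an active $\nu j$ of length $n+1$, contrary to (c). So all levels in $P_0$ are thin.

Finally suppose that $U_n\cap W=\emptyset$ and $f(U_n)\subseteq P_0$. By Baire's theorem $f(U_n)\not\subseteq\Lambda$, so $U_n$ meets $|S_\nu|$ for an active $\nu$ of length $n$. By~\eqref{e:tree}, $U_n\cap|S_\nu|$ is covered by $Z^\nu$ and the bodies of the active $S_{\nu j}$, again contrary to (c).

It remains to compose $f$ with an increasing homeomorphism of $[0,1]$ that takes $P_0$ onto $P$.
\end{proof}

The two propositions give the following.

\begin{corollary}\label{c:quot}
We have $k\sim s$ if and only if $f(k)=f(s)$ for all rough $f$. In particular $\sim$ is a closed equivalence relation, and $N$ is a metrizable continuum.
\end{corollary}

\section{Functions with small commutants}\label{s:small}

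We shall make $M_f$ small by countably many perturbations of $f$. Each removes one possible connection between two open sets $U$ and $V$. Say that a nonempty compact set $T\subseteq\R$ \emph{cuts $V$ off from $U$} (for $f$) if there is a continuous $\sigma:T\to U$ with $f\circ\sigma=\mathrm{id}_T$, and no full section over $T$ lies in $V$. This depends only on the fibres of $f$ over $T$.

\begin{lemma}\label{l:freeze}
\begin{enumerate}[(i)]
\item If $T$ cuts $V$ off from $U$, then $M_f(k)\cap V=\emptyset$ for some $k\in U$.
\item Let $T_0\subseteq T_1\subseteq\cdots$ be closed subsets of $\R$, and let $I_n$ be open intervals, possibly empty, with
\begin{equation}\label{e:small}
\operatorname{length}I_n\le2^{-n-1}\min\{\varepsilon,\dist(I_n,T_n)\}.
\end{equation}
Suppose that $f_{n+1}$ agrees with $f_n$ off $f_n^{-1}(I_n)$ and maps this set into $\cl I_n$. Then $f_n$ converges uniformly to some $f$ with $\|f-f_0\|\le\varepsilon$, and $f^{-1}(t)=f_n^{-1}(t)$ for $t\in T_n$.
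\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $\bigcup_{t\in T}M_f(\sigma(t))\cap V$ is a full section over $T$.

(ii) Convergence and the norm estimate are clear. A value $f_n(k)\in T_n$ is never changed later. For every $k$ and $m\ge n$ we have $\dist(f_{m+1}(k),T_n)\ge(1-2^{-m-1})\dist(f_m(k),T_n)$. So $f_n(k)\notin T_n$ implies $f(k)\notin T_n$.
\end{proof}

\subsection*{Functions on the quotient}
We identify functions on $N$ with their compositions with $\pi$. Thinness and sections always refer to $K$.

\begin{lemma}\label{l:lattice}
For disjoint closed $A,B\subseteq N$ there are a function $\psi:N\to[0,1]$, equal to $0$ on $A$ and to $1$ on $B$, and a nonempty countable compact set $T\subseteq(0,1)$ of thin levels over which $\psi$ has no full section.
\end{lemma}

\begin{proof}
If $A$ or $B$ is empty, take a constant. For $a\in A$ and $b\in B$, Corollary~\ref{c:quot} and truncation give a rough function equal to $0$ near $a$ and to $1$ near $b$. By compactness, a maximum of minima of finitely many such functions $f_1,\dots,f_m$ is $0$ on $A$ and $1$ on $B$. This remains true when each $f_i$ is replaced by a power $f_i^{c_i}$, $c_i>0$. Let $\psi$ be the resulting function.

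In each rational subinterval of $(0,1)$ choose a set of thin levels of $f_i$ as in Corollary~\ref{c:count}, and let $\Lambda_i$ be the union of these sets. It is countable, and $f_i$ has no section over any set between $\Lambda_i$ and $(0,1)$. By avoiding countably many ratios $c_i/c_j$, we can arrange that all levels in $\Lambda=\bigcup_i\{t^{c_i}:t\in\Lambda_i\}$ are thin for all $f_j^{c_j}$. By Lemma~\ref{l:finite} they are thin for $\psi$, and $\psi$ has no section over $\Lambda$. Now apply Corollary~\ref{c:count}.
\end{proof}

\begin{proposition}\label{p:generic}
Let $f_0\in C(N)$ and $\varepsilon>0$. Let $J\subseteq\R$ be open, and suppose that $O=\{y\in N:f_0(y)\in J\}$ has no thick points. Then there is $f\in C(N)$ such that $\|f-f_0\|\le\varepsilon$, $f=f_0$ off $O$, $f(O)\subseteq J$, and
\[
M_f(k)\subseteq\pi^{-1}(\pi(k))\quad\text{whenever }\pi(k)\in O.
\]
\end{proposition}

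\begin{proof}
List the pairs $(U,V)$ of basic sets with $\pi(U)\subseteq O$ and $\pi(\cl U)\cap\pi(\cl V)=\emptyset$. We construct $f_n\in C(N)$ and $T_n$ as in Lemma~\ref{l:freeze}(ii). Here $T_0=\R\setminus J$, and $T_n\setminus T_0$ is a countable compact set of thin levels of $f_n$.

Let $(U,V)$ be the $n$th pair. By Baire's theorem there is $k\in U$ with $f_n(k)\notin T_n$. Choose $I_n=(a,b)\ni f_n(k)$ satisfying~\eqref{e:small}, and put $G=\{y\in N:a<f_n(y)<b\}\subseteq O$. Lemma~\ref{l:lattice}, after rescaling, gives $\psi\in C(N)$ with $\psi=f_n$ off $G$ and $\psi(G)\subseteq[a,b]$. It also gives a countable compact set $T\subseteq I_n$ of thin levels over which $\psi$ has no full section.

Put $G'=G\setminus\pi(\cl V)$. It contains $\pi(k)$ and has no thick points, so $\pi$ is injective on a Cantor set in $U\cap\pi^{-1}(G')$. Let $\sigma$ embed $T$ in that Cantor set. Consider the functions $\chi\in C(N)$ such that
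\[
\chi=\psi\text{ off }G',\qquad\chi(G')\subseteq[a,b],\qquad\chi\circ\pi\circ\sigma=\mathrm{id}_T .
\]
They form a complete metric space, which is nonempty by Tietze's theorem.

For $t\in T$ and a basic set $U'$, the functions $\chi$ that are identically $t$ on $U'$ form a closed subset of this space. It is nowhere dense. Indeed, if it is nonempty, then $\pi(U')$ meets $G'$, because $t$ is thin for $\psi$. By Baire's theorem $\pi(U')$ then contains a point of $G'\setminus\pi(\sigma(T))$, and $\chi$ can be perturbed near this point. Hence all levels in $T$ are thin for some $\chi$. Put $f_{n+1}=\chi$ and $T_{n+1}=T_n\cup T$. Since $\chi=\psi$ on $V$, the set $T$ cuts $V$ off from $U$.

Let $f=\lim f_n$. Suppose that $s\in M_f(k)$, $\pi(k)\in O$ and $\pi(s)\ne\pi(k)$. By lower semicontinuity there is a listed pair $(U,V)$ such that $M_f(k')$ meets $V$ for all $k'\in U$. This contradicts Lemma~\ref{l:freeze}.
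\end{proof}

\subsection*{The relative construction}
Here the values on $W$ have to stay in $P$, so we replace generic perturbations by explicit ones. A point of $P$ is \emph{two-sided} if $P$ accumulates at it from both sides. All but countably many points of $P$ are two-sided.

\begin{lemma}\label{l:fold}
Let $I=(a,b)$ have two-sided end points. Let $T\subseteq P\cap I$ be countable and compact, and let $Q\subseteq P\cap I$ be a Cantor set. There are maps $e:T\to Q$ and $\phi:[0,1]\to[0,1]$ such that $\phi\circ e=\mathrm{id}_T$, $\phi=\mathrm{id}$ off $I$, $\phi(I)\subseteq[a,b]$, and $\phi\circ f\in\F_W$ for all $f\in\F_W$.
\end{lemma}

\begin{proof}
Shrink $Q$ so that it contains only two-sided points of $P$. As $T$ lies in a Cantor subset of $I$, there is an increasing homeomorphism $e$ of $[a,b]$ with $e(T)\subseteq Q$. Put $\phi=e^{-1}$ on $e(T)$ and $\phi=\mathrm{id}$ off $I$.

Call a closed interval \emph{regular} if it meets $P$ in a Cantor set containing both its ends. Any regular interval can be mapped onto any other by a homeomorphism, of either orientation, that matches their intersections with $P$.

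Let $(t,t')$ be a component of $I\setminus T$. Choose distinct two-sided points $p,p'\in I$, within $t'-t$ of $t$ and $t'$ respectively, such that the intervals between $t$ and $p$ and between $p'$ and $t'$ are regular. Divide $[e(t),e(t')]$ into three regular intervals. On them let $\phi$ run, by homeomorphisms as above, from $t$ to $p$, from $p$ to $p'$, and from $p'$ to $t'$. There $|\phi-e^{-1}|\le2(t'-t)$, so $\phi$ is continuous.

We have $\phi^{-1}(P)=P$. The fibres of $\phi$ are countable, and $\phi$ is locally injective at all but countably many points. Thus $\phi\circ f$ satisfies (F2) and (F3), and its levels in $P$ are thin by Baire's theorem. Suppose that $R$ is a section of $\phi\circ f$ over $P$. Then $f(R)$ is uncountable, so it meets an open interval $I'$ on which $\phi$ is injective. Then $R\cap f^{-1}(I')$ is a section of $f$ over $P$, a contradiction.
\end{proof}

\begin{proposition}\label{p:relative}
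Let $W$ lie in the body of a $W$-barrier. Then there is $f\in C(K)$ such that $f(W)\subseteq P$, the set $W\cup\{f\notin P\}$ is dense, and $M_f\cap(W\times K)\subseteq M^W$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:tofun} there is $f_0\in\F_W$ with $f_0(W)\subseteq P$. Starting with $T_0=\emptyset$, we construct countable compact sets $T_n$ and functions $f_n\in\F_W$ with $f_n(W)\subseteq P$, as in Lemma~\ref{l:freeze}(ii). There are two kinds of steps.

There is one step for each basic $U$ disjoint from $\cl W$. By (F3), $f_n(k)\notin P$ for some $k\in U$. Add this level to $T_n$, and put $f_{n+1}=f_n$.

There is also one step for each pair of basic sets $U,V$ such that $U\subseteq W\cap A$ and $V\subseteq B$ for some $W$-barrier $(A,B)$. Take two active pieces of this barrier that are again $W$-barriers. Their Urysohn functions $u,u'\in\F_W$ vanish on $U$ and equal $1$ on $V$, and we may order them so that $\max(u,1-u')\equiv1$.

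Since $f_n(U)\subseteq P$, by (F1) there is a Cantor set $D\subseteq U$ on which $f_n$ is injective. Choose an interval $I_n$ with two-sided ends that meets $f_n(D)$ and satisfies~\eqref{e:small}, and a Cantor set $Q\subseteq f_n(D)\cap I_n$. Corollary~\ref{c:count} gives a countable compact $T\subseteq P\cap I_n$ over which $f_n$ has no full section. With $e$ and $\phi$ from Lemma~\ref{l:fold}, put
\[
f_{n+1}=\max\{\min(f_n,u),\ \min(\phi\circ f_n,1-u')\},\qquad T_{n+1}=T_n\cup T.
\]
Then $f_{n+1}\in\F_W$. It lies between $f_n$ and $\phi\circ f_n$, so it is a change of the permitted form, and $f_{n+1}(W)\subseteq P$ by (F2). It equals $f_n$ on $V$ and $\phi\circ f_n$ on $U$. So $T$ cuts $V$ off from $U$, with $\sigma=(f_n|_D)^{-1}\circ e$.

The limit $f$ has the first two properties. Suppose that a $W$-barrier $(A,B)$ separates $k\in W$ from $s\in M_f(k)$. The definitions are symmetric in $A$ and $B$, so let $k\in A$. After passing to an active piece we have $k\in\Int A$ and $s\in\Int B$. Then for some pair $(U,V)$ treated above, $M_f(k')$ meets $V$ for all $k'\in U$. This contradicts Lemma~\ref{l:freeze}. Hence the lsc relation $M_f\cap(W\times K)$ lies in $M^W$.
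\end{proof}

\section{The characterization: proof and examples}\label{s:main}

\subsection*{The conditions are necessary}
In each case we find $f$ and $g$ as in Theorem~\ref{t:kit}.

\emph{Suppose that (I) fails.} In the notation of Definition~\ref{d:osc}, let $g$ be a Urysohn function of $(E_0,E_1)$, and put $G_0=\emptyset$. Let $u_n$ be $0$ on $G_n$ and $1$ off $G_{n+1}$. On $G_{n+1}\setminus G_n$ let it be $g$ for even $n$ and $1-g$ for odd $n$. These functions are continuous. Put
\[
f=\sum_{n\ge0}2^{-n-1}u_n+\dist(\cdot,\Omega).
\]
On $\Omega=\{f<1\}$ the function $g$ is a zigzag function of $f$, and $g=0$ on $\{f>1\}$. The remaining fibre $\partial\Omega$ is nowhere dense, so $g$ is $f$-admissible by Lemma~\ref{l:adm}. For large $n$ the sets $\partial G_n$ are nonempty, and they accumulate only in $\partial\Omega$. So $g$ takes both values $0$ and $1$ on this fibre.

\emph{Suppose that (II) fails.} Then $N$ is nondegenerate, and it has disjoint nonempty open sets $O_1,O_2$ without thick points. Take $f_0\ge0$ with $\{f_0>0\}=O_1\cup O_2$, and let $f$ be given by Proposition~\ref{p:generic} for $J=(0,\infty)$. Let $g_i$ equal $f$ on $O_i$ and $0$ elsewhere. These functions are continuous and $f$-admissible. Since $N$ is connected, both take all small positive values. So some fibre $Z_t$, $t>0$, meets both $\pi^{-1}(O_1)$ and $\pi^{-1}(O_2)$, and $g_1$ is not constant on it.

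\emph{Suppose that (III) fails.} For a slack set $W$ there is a nonzero $g\in C(K)$ such that
\begin{equation}\label{e:slack}
g=0\text{ off }W,\qquad g(k)=g(s)\text{ for }(k,s)\in M^W.
\end{equation}
Take $f$ from Proposition~\ref{p:relative}. Then $g$ is constant on $M_f(k)$ for $k\in W$, and it vanishes on $Z_t$ for $t\notin P$. By Lemma~\ref{l:adm} it is $f$-admissible. We have $\cl W\ne K$, since otherwise the function $f_0$ in the proof of that proposition would be a constant in $P$, contrary to (F1). By boundary bumping, $g$ is nonconstant on some component of $\cl W$. But $f$ is constant on this component, because $f(\cl W)\subseteq P$.

\subsection*{The conditions are sufficient}
Let $g$ be $f$-admissible and nonconstant on $Z_c$. We show that one of (I)--(III) fails. Consider the preimages of open subsets of $\R^2$ under $(f,g)$.

\emph{Case 1: each nonempty such preimage contains a nonempty fibre of $f$.} The level $c$ is thin, so $K$ is the union of $K^-=\cl\{f<c\}$ and $K^+=\cl\{f>c\}$. Let $J^\pm$ be the convex hull of $g(Z_c\cap K^\pm)$. If neither had more than one point, they would be distinct singletons, and $K^-$, $K^+$ would be disjoint and nonempty. So we may assume that $J^-$ is nondegenerate.

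Choose $a<b$ in $\Int J^-$ such that $[a,b]$ contains no end point of $J^+$. Put $E_0=\{g\le a\}$ and $E_1=\{g\ge b\}$. The assumption of this case gives strictly increasing levels $t_n\to c$ with $Z_{t_n}\subseteq E_{n\bmod2}$.

If $[a,b]\subseteq J^+$, there are also strictly decreasing levels $t_n'\to c$ with this property. Then the sets $G_n=\{f<t_n\}\cup\{f>t'_n\}$ show that $K\setminus Z_c$ is oscillating. Otherwise we may assume, changing the sign of $g$ if necessary, that $J^+\subseteq(-\infty,a)$. Then $\{f<c\}$ is oscillating, with $G_n=\{f<t_n\}$ and the disjoint closed sets $E_0\cup K^+$ and $E_1\cap\{f\le c\}$. So (I) fails.

\emph{Case 2: some nonempty preimage contains no nonempty fibre.} Composing $(f,g)$ with a bump function, we get an $f$-admissible $g_1\ge0$ that has a zero on each nonempty fibre and for which $W_1=\{g_1>1\}\ne\emptyset$. Put $P_1=f(\cl W_1)$. For $t\in P_1$ the function $g_1$ is nonconstant on $Z_t$, so $t$ is thin.

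We claim that $f$ has no section $R$ over $P_1$. Suppose first that $f(R)$ contains an open interval $I$. Then $\{(k,s):s\in R,\ f(k)=f(s)\in I\}$ is lsc, so $g_1$ is constant on $Z_t$ for $t\in I$. This is impossible.

Suppose now that $f(R)$ contains no interval. Since $f(W_1)$ is dense in $P_1$, there is $k_0\in W_1$ with $t=f(k_0)\in f(R)$. The relation $\{(k,s)\in W_1\times R:f(k)=f(s)\}$ is lsc, so $g_1$ is constant on $W_1\cap Z_t$. Let $Q$ be the component of $k_0$ in $\cl W_1$. The set $f(Q)\subseteq P_1$ is connected and $f(R)$ is a neighbourhood of $t$ in $P_1$, so $f(Q)=\{t\}$. By boundary bumping, $g_1$ takes all values in $(1,g_1(k_0)]$ on $Q\cap W_1$. This contradiction proves the claim.

If $P_1$ contains an interval $[a,b]$, then the truncation of $f$ to $[a,b]$, rescaled, is rough. By Corollary~\ref{c:quot}, $\pi(\{a<f<b\})$ is a nonempty open set without thick points. So (II) fails.

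Otherwise $P_1$ is a Cantor set, because the fibre over an isolated point would be a section. Put $W=\Int f^{-1}(P_1)$. Then $W_1\subseteq W\ne K$, and Proposition~\ref{p:tostrips}(ii) applies. In particular $W$ lies in the body of a $W$-barrier. Moreover, if $(k,s)\in M^W$ and $f(k)\ne f(s)$, then no point of $P_1$ lies strictly between these values. So $f(k)$ is one of the countably many points of $P_1$ that are not two-sided. The set of such $k$ is open and meagre, hence empty. Thus $M^W\subseteq M_f$. The nonconstant function $\max(g_1-1,0)$ therefore satisfies~\eqref{e:slack}, and $W$ is slack. So (III) fails.

This proves the equivalence in Theorem~\ref{t:main}. \qed

\subsection*{Checking the conditions}

\begin{lemma}\label{l:slack}
If $K$ has a slack set, then there is a nonconstant $g\in C(K)$ such that $G=\{g\ne0\}$ has the following properties.
\begin{enumerate}[(i)]
\item $G$ contains no nonempty connected open set.
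\item If $R$ is an lsc relation each of whose pairs lies in a subcontinuum of $G$, then $g(k)=g(s)$ for all $(k,s)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $g$ as in~\eqref{e:slack}. By Proposition~\ref{p:tofun}(ii), some function with thin levels in $P$ maps $W$ into $P$. This gives (i). By the same proposition and (F2), no $W$-barrier separates two points of a continuum in $W$. So $R\subseteq M^W$ in (ii).
\end{proof}

Recall that a dendroid is \emph{smooth} at $p$ if the arc $pk$ depends continuously on $k$. A continuum has the \emph{property of Kelley} if, whenever $k_n\to k$, each subcontinuum containing $k$ is a limit of subcontinua containing $k_n$.

\begin{proposition}\label{p:auto}
Arc connected continua satisfy (I). Smooth dendroids and continua with the property of Kelley satisfy (III). If $L(K)$ is dense, then $K$ satisfies (II) and (III).
\end{proposition}

\begin{proof}
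Suppose that an arc starts in an oscillating set $\Omega$ and leaves it. Its first exit points from the sets $G_n$ converge to its first exit point from $\Omega$. That point lies in $E_0\cap E_1$, which is absurd.

If $L(K)$ is dense, Lemma~\ref{l:slack}(i) gives (III). By Lemma~\ref{l:box}(ii) each connected, locally connected open set lies in a class of $\sim$, which gives (II).

Now suppose that $g$ and $G$ are as in Lemma~\ref{l:slack}; note that $G\ne K$. With the property of Kelley, the relation of lying in a common subcontinuum of $G$ is lsc. So $g$ is constant on the components of each set $\{|g|\ge\delta\}$, $\delta>0$, contrary to boundary bumping.

In a dendroid smooth at $p$, the relation $\{(k,s):s\in pk,\ sk\subseteq G\}$ is lsc. Indeed, if $k_n\to k$, choose $s_n\in pk_n$ with $s_n\to s$. By smoothness, any limit $x$ of points of the arcs $s_nk_n$ satisfies $s\in px$ and $x\in pk$, so $x\in sk$. Hence $s_nk_n\subseteq G$ for large $n$. Thus, for $k\in G$, the function $g$ stays constant along $kp$ as long as it is nonzero. By continuity $g(k)=g(p)$. So $g$ takes at most two values, a contradiction.
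\end{proof}

The $\sin(1/x)$ continuum therefore violates only (I). By Theorem~\ref{t:fans} the Lelek fan violates only (II). The next example completes the proof of independence.

\begin{example}
Divide the bounded gaps of $C$ into two classes, each with end points dense in $C$. List the first class as $(a_n,b_n)$. Choose $0<\varepsilon_n<\tau_n<1$ so that $\varepsilon_n\to0$ and the points $k_n=(a_n,\tau_n)$ are dense in $C\times[0,1]$. To $C\times[0,1]$ add the horizontal segments at height $0$ over the gaps of the second class. Then identify $(a_n,\tau)$ with $(b_n,\tau)$ for $\tau\in\{\varepsilon_n,\tau_n\}$. Call the result $K$.

One can travel along the base, making detours of height $\varepsilon_n$. So $K$ is arc connected, and (I) holds. Nonempty open subsets of $C\times[0,1]$ have images with interior in $K$. By Lemma~\ref{l:box}(ii), each vertical segment and each added segment lies in a class of $\sim$. The added segments give thick points and accumulate at every point of $C\times\{0\}$. So (II) holds.

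Let $f(x,\tau)$ be the measure of the part of $[0,x]$ covered by gaps of the second class. Approaching $k_n$ from the left and from the right, we see that $M_f(k_n)$ lies in both vertical segments through $k_n$. Thus $M_f(k_n)\subseteq\{k_n,(a_n,\varepsilon_n)\}$. Each point $k$ of a vertical segment is a limit of a subsequence of $(k_n)$, so $M_f(k)\setminus\{k\}$ lies at height $0$. Hence $M_f(k_n)=\{k_n\}$, and then $M_f(k)=\{k\}$ for all $k$. Since $f$ is not injective, $K\notin\DCP$. So $K$ violates only (III).
\end{example}

\section{Smooth fans}\label{s:fans}

The smooth fans are the fans that embed in the cone over $C$~\cite{Ch67,Eb69}. So we may write
\[
X=\{[x,t]:x\in C,\ 0\le t\le\ell(x)\},
\]
where $\ell:C\to[0,1]$ is upper semicontinuous and $v=[x,0]$ is the vertex. The end points are the points $[x,\ell(x)]\ne v$. The Lelek fan is the smooth fan in which they are dense. Let $\mathcal B$ be the algebra of functions that are constant on each arc missing $\cl\End(X)\cup\{v\}$. By continuity they are constant on all arcs missing $\cl\End(X)$.

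\begin{proposition}\label{p:fan}
In a smooth fan, $k\sim k'$ if and only if $\varphi(k)=\varphi(k')$ for all $\varphi\in\mathcal B$. Each class other than that of $v$ lies in one leg.
\end{proposition}

\begin{proof}
A point outside $\cl\End(X)\cup\{v\}$ has a neighbourhood $V\times[a,b]$ in the cone, with $V$ clopen and $a>0$, that contains no end point of $X$. Then $X\cap(V\times(a,b))=\{x\in V:\ell(x)\ge b\}\times(a,b)$. By Lemma~\ref{l:box}(ii), all rough functions belong to $\mathcal B$. This proves one implication.

Let $\Psi$ consist of the $\psi\in\mathcal B$ that vanish at $v$ and are nondecreasing along the legs. This set is closed under multiplication by indicator functions of clopen sets of legs. For $\varphi\in\mathcal B$ and $t\ge0$ it contains the function equal to $\max_{t\le r\le s}|\varphi[x,r]-\varphi[x,t]|$ at $[x,s]$ when $s\ge t$, and to $0$ when $s<t$. Hence $\Psi$ separates any two points of one leg that $\mathcal B$ separates. Also, if $\mathcal B$ separates $k$ from $v$, then $\Psi$ separates $k$ from every point of every other leg. So both assertions follow once we show that
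\[
\X=\{S_\psi(a,b):\psi\in\Psi,\ 0<a<b\}
\]
consists of barriers.

Fix $S_\psi(a,b)\in\X$. Choose $a<c<d<b$ with $d$ thin. Let $Y$ be the closed set of those $x\in C$ on whose leg $\psi$ reaches $d$. Take a continuous $\eta:C\to[0,c-a)$ with countable range and zero set $Y$, and put
\[
\psi'=\min\{\psi,\ c-\eta(x)\}+\max\{\psi-d,\ 0\}.
\]
Then $\psi'\in\Psi$ and $S_\psi(a,b)=S_{\psi'}(a,b-d+c)$. Moreover
\[
Z=\{\psi'=c\}=\{[x,t]\in X:x\in Y,\ c\le\psi[x,t]\le d\}.
\]

This set is nowhere dense. Otherwise, as $d$ is thin, it has an interior point $[x,t]$ with $\psi[x,t]<d$. Further along this leg $\psi$ rises to $d$. Since $\psi\in\mathcal B$, there is $s>t$ with $\psi[x,s]<d$ and $[x,s]\in\cl\End(X)$. Let $[x_n,\ell(x_n)]\to[x,s]$. For large $n$ we have $x_n\notin Y$ and $\ell(x_n)>t$. So the points $[x_n,t]\in X\setminus Z$ converge to $[x,t]$, a contradiction.

Subdivide the strip by levels of $\psi'$ converging to $c$, as in Proposition~\ref{p:tostrips}. Do this so that infinitely many intervals below $c$ contain no value of $c-\eta$. The bodies of the corresponding pieces miss $\{\psi\ge c\}$. The bodies of the pieces above $c$ miss $\{\psi\le d\}$. A member of $\X$ blocks any closed set missing its body, since it can be subdivided at a thin level. The interiors of $\{\psi\ge c\}$ and $\{\psi\le d\}$ cover $X$. Hence $S_\psi(a,b)$ blocks $X$.
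\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fans}]
By Proposition~\ref{p:auto}, only (II) is in question. By Proposition~\ref{p:fan}, $C(N)=\mathcal B$, and the thick points other than $\pi(v)$ are the images of free arcs. Conversely, each free arc maps to a thick point. If $N$ is nondegenerate, $\pi(v)$ is not isolated. So (II) fails exactly when a nonzero function in $\mathcal B$ vanishes at $v$ and on all free arcs.

For the Lelek fan, $N=X$ and there are no thick points. Proposition~\ref{p:generic} with $J=\R$ gives a dense set of $f$ such that $M_f(k)=\{k\}$ for all $k$. For these $f$, every $M_g$ lies in $\{M_f\}''$. So each $T\in\{M_f\}'$ satisfies $Tg=g\,T\mathbf1$ for all $g$, that is, $T$ is a multiplication.
\end{proof}

Thus arc connected continua, smooth dendroids and fans need not be in $\DCP$. Nor does the property pass to retracts. Choose a dense sequence of end points $[x_n,\ell(x_n)]$ in the Lelek fan $X$. Enlarge the index set $C=C\times\{0\}$ by the isolated points $(x_n,1/n)$, and give them legs of length $\ell(x_n)$. The new smooth fan has dense free arcs, so it is in $\DCP$. The projection of the index set to $C$ retracts it onto $X$.

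\section{The descriptive complexity of $\DCP$}\label{s:complex}

By Hurewicz's theorem~\cite[Theorem~27.5]{Ke95}, the uncountable compact subsets $D$ of an interval form an analytic set that is not coanalytic. We construct continua $X_D$ and $K_D$ such that
\[
X_D\in\DCP\iff D\text{ is countable},\qquad K_D\in\DCP\iff D\text{ is uncountable}.
\]
Each family lies in a fixed compact metrizable space, which we embed in the Hilbert cube. The relations $k\in X_D$ and $k\in K_D$ will be closed in $(k,D)$, so both assignments are Borel. This proves Theorem~\ref{t:complex}.

\subsection*{The fans $X_D$}
Let $\ell$ define the Lelek fan, with $\max\ell=1$. For a nonempty compact $D\subseteq[\frac12,1]$ let $X_D$ be the smooth fan over $C\times C$ given by
\[
\ell_D(x,x')=\max\bigl(\{0\}\cup(D\cap[0,\ell(x)])\bigr).
\]
It has no free arcs, and its end points have heights in $D$. If $D$ is countable, each function in $\mathcal B$ takes countably many values on each leg, and so is constant. Hence $X_D\in\DCP$.

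If $D$ contains a Cantor set $D'$, let $\varphi$ be a nonconstant function of the height that vanishes at $0$ and is locally constant off $D'$. An arc of a leg on which $\varphi$ is nonconstant contains a point $[(x,x'),s]$ such that $D$ accumulates at $s$ from below. Choose $x_n\to x$ with $\ell(x_n)\to s$. Then $\ell_D(x_n,x')\to s$, so this point lies in $\cl\End(X_D)$. By Theorem~\ref{t:fans}, $X_D\notin\DCP$.

\subsection*{The continua $K_D$}
Let $D\subseteq[0,\frac14]$ be compact; after adding a point we assume $0\in D$. Let $\vartheta$ be the Cantor function, and put
\[
p_0(z,\tau)=z+\vartheta(\tau)\quad\text{on }D\times[0,1],\qquad J=[\tfrac13,\tfrac23].
\]
For a point or closed interval $I\subseteq J$, let $Q(I)$ be the weak$^*$ compact convex set of probability measures on $p_0^{-1}(I)\subseteq[0,1]^2$. List the intervals obtained from $J$ by repeated bisection as $I_1,I_2,\dots$. Fix Cantor sets $C_n\subseteq I_n$ that contain no dyadic rational. For $t\in C_n$ let $r(t)\in Q(t)$ be the point mass at $(0,\vartheta^{-1}(t))$; it depends continuously on $t$. With $e_n$ the unit vectors of $[0,1]^{\mathbb N}$, put
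\begin{align*}
H_0&=\{(t,\mu,0):t\in J,\ \mu\in Q(t)\},\\
H_n&=\{(t,(1-\lambda)r(t)+\lambda\mu,\lambda e_n):t\in C_n,\ \mu\in Q(I_n),\ 0<\lambda\le1\},
\end{align*}
and $K_D=\bigcup_{n\ge0}H_n$. Since $I_n$ has length tending to $0$, the relation $k\in K_D$ is closed. The first coordinate $p:K_D\to J$ is onto and has arc connected fibres, so $K_D$ is a continuum.

For $n\ge1$ the set $H_n$ is open and homeomorphic to $C_n\times Q(I_n)\times(0,1]$. Call the sets $H_n\cap p^{-1}(t)$ \emph{slices}. They are connected and locally arc connected. Let $\mu,\mu'\in Q(t)$, let $n\to\infty$ through indices with $t\in I_n$, and pick $t_n\in C_n$. The points $(t_n,\mu,e_n)$ and $(t_n,\mu',e_n)$ lie in one slice and converge to $(t,\mu,0)$ and $(t,\mu',0)$. Also, the closure of each slice meets $H_0$. It follows that all levels of $p$ are thin, and that
\begin{equation}\label{e:slices}
\text{a function constant on every slice is a function of }p.
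\end{equation}

\emph{Let $D$ be countable.} Suppose that $R$ is a section of $p$ over $\Int J$. The sets $p(H_n)$, $n\ge1$, are nowhere dense, so $R\subseteq H_0$. Let $R_0$ be the union of the supports of the measures occurring in $R$. For open $G$ the condition $\mu(G)>0$ is open, so $R_0$ is a section of $p_0$ over $\Int J$. Its projection to the scattered space $D$ has an isolated point $z$. Then $R_0\cap(\{z\}\times[0,1])$ is again a section, so $\vartheta$ has a section over an open interval. This is impossible, because $\vartheta$ is open at no point of a fibre over a dyadic rational. Hence $p$, rescaled, is rough. By Corollary~\ref{c:quot}, (II) fails, and $K_D\notin\DCP$.

\emph{Let $D$ contain a Cantor set $D'$.} All levels of $p_0$ on $D'\times[0,1]$ are thin, so Lemma~\ref{l:box}(i) gives a full section $R_0$ over $J$. Assign to $t\in J$ the set of probability measures on $\cl(R_0\cap p_0^{-1}(t))$. This map is lsc and has nonempty closed convex values in a set that embeds affinely in $\ell^2$. By Michael's theorem~\cite{Mi56} it has a continuous selection. So there is a continuous $\sigma:J\to K_D$ with $p\circ\sigma=\mathrm{id}_J$. Hence $K_D$ is arc connected, and (I) holds.

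By Lemma~\ref{l:box}(ii) and~\eqref{e:slices}, a rough function has the form $\gamma\circ p$. Its thin levels are thin for $\gamma$. The same lemma with $h=\sigma$ shows that it is constant. So $N$ is a point, and (II) holds.

Finally, suppose that $g$ and $G$ are as in Lemma~\ref{l:slack}. Each point of $G\cap H_n$, $n\ge1$, has an open neighbourhood $Y'\times Q'\subseteq G$, with $Y'\subseteq C_n$ and $Q'$ arc connected. On this neighbourhood the relation $p(k)=p(s)$ is lsc. So on each slice $g$ is locally constant wherever it is nonzero, and hence constant. By~\eqref{e:slices}, $G$ contains $p^{-1}(I)$ for an open interval $I\subseteq J$. This set is open and connected, a contradiction. So (III) holds, and $K_D\in\DCP$. \qed

\section{Open problems}

\begin{problem}
Theorem~\ref{t:complex} gives only a lower bound. What is the exact descriptive complexity of $\DCP$? Is the class coanalytic among smooth dendroids?
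\end{problem}

\begin{problem}
The Lelek fan is an inverse limit of finite fans under retractions~\cite[Lemma~5.10]{Ki26}, so such limits do not preserve $\DCP$. Do inverse limits with open bonding maps preserve it? This is the part of~\cite[Problem~6.4]{Ki26} that our results do not decide.
\end{problem}

\end{document}
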